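\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
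\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Outer automorphisms of free products and $p$-adic homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that homological stability fails for outer automorphism groups of free products, and we determine what replaces it when no factor is infinite cyclic. In a stable range the $p$-local homology depends on the number $\kappa$ of factors only through the $p$-adic valuation of $\kappa-1$, and the mod $p$ homology is periodic with an explicit period. For odd $p$ the same follows for mapping class groups of connected sums of closed irreducible $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finitely generated groups without infinite cyclic free factors, with $G$ non-trivial and freely indecomposable. We consider the free products
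\[
\Gamma_n = H * G^{*n},
\]
and write $\kappa_n=\kappa_0+n$ for the number of factors in the Grushko decomposition of $\Gamma_n$. Extension by the identity induces maps
\[
H_i(\Aut(\Gamma_n))\to H_i(\Aut(\Gamma_{n+1})).
\]
They are isomorphisms for $n\geq 2i+2$ by a theorem of Collinet, Djament and Griffin \cite{CDG}, which confirms for these groups a conjecture of Hatcher and Wahl \cite{HW}.

Extension by the identity does not preserve inner automorphisms, so it gives no map from $\Out(\Gamma_n)$ to $\Out(\Gamma_{n+1})$. For free groups the homology of the outer automorphism groups stabilizes nevertheless \cite{HV,HVW}. For the groups $\Gamma_n$ the question has, to our knowledge, remained open. The calculations of \cite{JMM,BM} concern subgroups that do not permute the factors, and those of \cite{Griffin} concern $\Aut$. We show that the homology of $\Out(\Gamma_n)$ does not stabilize in general, and that it depends on $n$ in the following way. Here $v_p$ is the $p$-adic valuation.

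\begin{thm}\label{thm:local}
Let $p$ be a prime and let $n,n'\geq 2i+3$. If $v_p(\kappa_n-1)=v_p(\kappa_{n'}-1)$, then
\[
H_i(\Out(\Gamma_n);\Z_{(p)})\cong H_i(\Out(\Gamma_{n'});\Z_{(p)}).
\]
The rational homology $H_i(\Out(\Gamma_n);\Q)$ is independent of $n$ for $n\geq 2i+3$.
\end{thm}

The hypothesis on the valuations cannot be weakened. For example, for $G=\langle a,t\mid a^7,\ tat^{-1}a^{-2}\rangle$ we find in section \ref{sec:H1} that
\[
|H_1(\Out(G^{*n});\Z)|=12(n-1) \qquad\text{for all $n\geq 2$.}
\]
In particular, the integral homology need not even be eventually periodic. It does become periodic if either the coefficients or the factors are finite.

\begin{thm}\label{thm:periodic}
Let $n\geq 2i+3$.
\begin{enumerate}
\item If $p$ is a prime and $q$ is the least power of $p$ with $q>i$, then
\[
H_i(\Out(\Gamma_n);\F_p)\cong H_i(\Out(\Gamma_{n+q});\F_p).
\]
\item Let $\Lambda$ be a commutative ring. Suppose that the integer $N\geq 1$ annihilates $H_a(F;\Lambda)$ for all $a>0$ and all Grushko factors $F$ of $\Gamma_n$. Then, with $d=N^{i(i+1)/2}$,
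\[
H_i(\Out(\Gamma_n);\Lambda)\cong H_i(\Out(\Gamma_{n+d});\Lambda).
\]
\end{enumerate}
\end{thm}

The two theorems combine as follows.

\begin{cor}\label{cor:gcd}
For $n\geq 2i+3$ and $q$ as above, $H_i(\Out(\Gamma_n);\F_p)$ depends on $n$ only through $\gcd(\kappa_n-1,q)$.
\end{cor}

For the universal Coxeter groups $W_n=(\Z/2)^{*n}$, the second part of Theorem \ref{thm:periodic} says that $H_i(\Out(W_n);\Z)$ is periodic for $n\geq 2i+3$, with period a power of $2$. Already $H_1(\Out(W_n);\Z)$ alternates between $\Z/2$ and $(\Z/2)^2$.

We prove these results for the symmetric outer automorphism groups of free products of arbitrary non-trivial groups, see section \ref{sec:symm}. In this generality they also apply to $3$-manifolds. The stability theorem of Hatcher and Wahl for connected sum with a general $3$-manifold \cite[Theorem 1.1(i)]{HW} requires a non-empty boundary. For closed manifolds we obtain the following, where $\Mod(M)=\pi_0\mathrm{Diff}^+(M)$.

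\begin{cor}\label{cor:3mfd}
Let $M$ and $P$ be closed connected oriented $3$-manifolds. Suppose that $M$ has no summand $S^1\times S^2$, and that $P$ is irreducible and not $S^3$. Let $\kappa_n$ be the number of prime summands of $M_n=M\# P^{\# n}$. Let $p$ be an odd prime and $q$ its least power with $q>i$. Then in the range $n\geq 2i+3$:
\begin{itemize}
\item $H_i(\Mod(M_n);\Q)$ is independent of $n$,
\item $H_i(\Mod(M_n);\Z_{(p)})$ depends only on $v_p(\kappa_n-1)$,
\item $H_i(\Mod(M_n);\F_p)$ depends only on $\gcd(\kappa_n-1,q)$.
\end{itemize}
\end{cor}

The main step is Proposition \ref{prop:pushout}, which writes $B\Out(\Gamma_n)$ as a pushout of three moduli spaces of rooted objects. The root is a point, a factor, or a point on a factor. Each of the three spaces is accessible to ordinary homological stability, at least fiberwise, and we construct comparison maps that respect the gluing.

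Similar patterns are known in other settings. The $p$-local homology is governed by a $p$-adic valuation for configuration spaces of closed manifolds \cite{BeM,CP} and for stable moduli spaces of even dimensional manifolds \cite{GRW}. Our replication maps are an analogue of those of Cantero and Palmer \cite{CP}. Mod $p$ periodicity was proved for configuration spaces in \cite{Nagpal,CP,KM}, and for symmetric groups with coefficients in finitely generated FI-modules in \cite{Nagpal}.

We do not treat the full group $\Out(\Gamma_n)$ in the presence of infinite cyclic factors, or the prime $2$ in Corollary \ref{cor:3mfd}. We also do not claim that the periods in Theorem \ref{thm:periodic} are minimal for $i\geq 2$.

\section{Prerequisites and moduli spaces}

\subsection{Conventions on spaces and local systems}\label{sec:conv}
We work in the $\infty$-category of spaces, so all pushouts, fibers and colimits are homotopy invariant ones. The colimit of a family of spaces parametrized by a space $B$ is the total space of the corresponding fibration over $B$.

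A \emph{local system} on $B$ is a functor from $B$ to the derived $\infty$-category of a commutative ring $\Lambda$. A \emph{section} of a local system is a map to it from the constant local system $\Lambda$. Gradings are homological. A complex is \emph{$r$-connective} if its homology vanishes in degrees $<r$, and \emph{connective} if it is $0$-connective. We use three standard facts.
\begin{itemize}
\item The functor $C_*(-;\Lambda)$ preserves colimits and takes products to tensor products.
\item Colimits of $r$-connective complexes are $r$-connective. Hence the truncation $\tau_{\leq i}$ of a colimit depends only on the truncation of the diagram. In particular, if a map of diagrams is objectwise a homology isomorphism in degrees $\leq i$, then so is the map of colimits.
\item For connective $C$ and $C'$ one has $\tau_{\leq i}(C\otimes C')\simeq \tau_{\leq i}(\tau_{\leq i}C\otimes \tau_{\leq i}C')$.
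\end{itemize}

\subsection{Symmetric automorphisms}\label{sec:symm}
We fix a finite set of \emph{types}. A type $t$ consists of a non-trivial group $G_t$ and a subgroup $A_t$ with
\[
\Inn(G_t)\subset A_t\subset \Aut(G_t).
\]
Different types may have isomorphic groups. A \emph{family} $\bF$ is a finite set $J$ together with a type for each $j\in J$. We write $G_j$ and $A_j$ for the corresponding groups, and $\Gamma(\bF)=\ast_{j\in J}G_j$.

Let $K$ be any group. We define $\Aut_K(\bF)$ as the group of automorphisms $\phi$ of $K*\Gamma(\bF)$ that fix $K$ pointwise and satisfy
\begin{equation}\label{equ:symmetric}
\phi(g)=c_j\,\alpha_j(g)\,c_j^{-1}\qquad\text{for $g\in G_j$.}
\end{equation}
Here $c_j\in K*\Gamma(\bF)$ and $\alpha_j\in A_j$, and $\alpha_j(g)$ is read in the factor $G_{\sigma(j)}$ for a type preserving permutation $\sigma$ of $J$. For $K=1$ we write $\Aut(\bF)$, and $\Out(\bF)$ is its quotient by the inner automorphisms.

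\begin{ex}\label{ex:kurosh}
Suppose that the $G_t$ are freely indecomposable, pairwise non-isomorphic and not infinite cyclic, and that $A_t=\Aut(G_t)$. Then the Kurosh subgroup theorem gives $\Aut(\bF)=\Aut(\Gamma(\bF))$, and hence $\Out(\bF)=\Out(\Gamma(\bF))$.
\end{ex}

From now on we fix one type, with group $G$, and a family $\bH$. We write $\bF+dG$ for the family $\bF$ with $d$ further members of the fixed type, and set
\[
\bG_n=\bH+nG,\qquad \kappa_n=|\bG_n|.
\]
We discard all types that do not occur in $\bG_1$. We will prove Theorems \ref{thm:local} and \ref{thm:periodic} and Corollary \ref{cor:gcd} with $\Out(\bG_n)$ in place of $\Out(\Gamma_n)$, and with the $G_t$ in place of the Grushko factors. By Example \ref{ex:kurosh} this contains the statements of the introduction.

\subsection{Moduli spaces of bouquets}\label{sec:bouquets}
Let $B$ be the space of connected aspherical spaces $Y$ equipped with a type $t$ and an $A_t$-orbit of isomorphisms $\pi_1(Y)\cong G_t$. No base point is needed for this, because $A_t$ contains the inner automorphisms. We denote a point of $B$ by its underlying space $Y$. Let $B^\bullet\to B$ be the universal fibration, whose fiber over $Y$ is $Y$.

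\begin{defn}
Let $Z$ be either empty or a connected aspherical space. A bouquet with root $Z$ consists of a finite unordered collection $(Y_j)_{j\in J}$ of points of $B$, a space $X$ and a map
\[
Z\sqcup \coprod_{j\in J} Y_j\to X.
\]
We require that this map is equivalent, under its source, to the canonical map to the wedge $Z\vee\bigvee_j Y_j$ for some choice of base points. If $Z$ is empty it is omitted from the wedge.
\end{defn}

Neither the base points nor the equivalence is part of the data. We write $\cM(Z)$ for the space of bouquets with root $Z$. It has one component $\cM(Z)_{\bF}$ for each isomorphism class of families $\bF$.

\begin{lemma}\label{lem:moduli}
For any group $K$ we have $\cM(BK)_{\bF}\simeq B\Aut_K(\bF)$. If $|\bF|\geq 2$, then $\cM(\emptyset)_{\bF}\simeq B\Out(\bF)$.
\end{lemma}
\begin{proof}
The wedge $X$ is aspherical. For $Z=BK$, the space of self-equivalences of $X$ under $Z$ is therefore the discrete group $D$ of automorphisms of $K*\Gamma(\bF)$ that fix $K$ pointwise. For $Z=\emptyset$ it is the discrete group $D=\Out(\Gamma(\bF))$, because a non-trivial free product has trivial center. In both cases, forgetting the $Y_j$ gives a map $\cM(Z)_{\bF}\to BD$.

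We claim that its fiber is discrete. Each map $Y_j\to X$ is a $\pi_1$-injective map of connected aspherical spaces, that is, a connected covering space of $X$. The subgroups $G_j$ of the free product are self-normalizing and pairwise non-conjugate. Hence the covering space $\coprod_j Y_j\to X$ has no non-trivial automorphism. The types and the orbits of isomorphisms are discrete data, so the claim follows.

Thus $\cM(Z)_{\bF}$ is the classifying space of the stabilizer in $D$ of the standard collection $(BG_j\to X)_j$. An automorphism stabilizes this collection exactly if it has the form \eqref{equ:symmetric}.
\end{proof}

\subsection{Stabilization}\label{sec:stab}
Given a bouquet $X$ and a point of $X$, we obtain a new bouquet by attaching the pointed space $BG$ at this point and adding it to the collection $(Y_j)$. We call this \emph{attaching a leaf}.

Let $Z$ be non-empty. The pushout $X\cup_Z X'$ makes $\cM(Z)$ into a commutative (that is, $E_\infty$) monoid, naturally with respect to equivalences of $Z$. If a point $z\in Z$ is given, then attaching a leaf at $z$ defines the stabilization map
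\[
s\colon \cM(Z)_{\bF}\to \cM(Z)_{\bF+G}.
\]
It is multiplication by the bouquet $Z\vee BG$. Under Lemma \ref{lem:moduli} it corresponds to extension by the identity.

\begin{prop}\label{prop:stability}
If $\bF$ has at least $2i+2$ members of the fixed type, then $s$ is an isomorphism on integral homology in degrees $\leq i$.
\end{prop}

For $Z=\pt$, pairwise non-isomorphic $G_t$ and $A_t=\Aut(G_t)$ this is \cite[Th\'eor\`eme 2]{CDG}. The general case is deduced from the results of \cite{CDG} in Appendix \ref{app:stability}.

\section{Unrooted bouquets in terms of rooted ones}\label{sec:pushout}

For $Y\in B$ let $\bG_n-Y$ be the family $\bG_n$ with one member of the type of $Y$ removed. We consider the four spaces
\begin{align*}
\cO_n&=\cM(\emptyset)_{\bG_n}, &
\cA_n&=\cM(\pt)_{\bG_n},\\
\cV_n&=\colim_{Y\in B}\ \cM(Y)_{\bG_n-Y}, &
\cE_n&=\colim_{(Y,z)\in B^\bullet}\ \cM(Y)_{\bG_n-Y}.
\end{align*}
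For $n\geq 2$ the first two are $B\Out(\bG_n)$ and $B\Aut(\bG_n)$. There is a projection $\cE_n\to\cV_n$ that forgets $z$. There is also a map $f\colon\cE_n\to\cA_n$, which makes $z$ the new root and adds the old root $Y$ to the collection $(Y_j)$.

\begin{prop}\label{prop:pushout}
For $n\geq 2$ there is a pushout square
\[
\begin{tikzcd}
\cE_n \ar{r}{f}\ar{d} & \cA_n\ar{d}\\
\cV_n\ar{r} & \cO_n .
\end{tikzcd}
\]
\end{prop}
\begin{proof}
Each unrooted bouquet gives, naturally, a square
\begin{equation}\label{equ:tree}
\begin{tikzcd}
\coprod_{j\in J}Y_j \ar{r}\ar{d} & X\ar{d}\\
J\ar{r} & \pt .
\end{tikzcd}
\end{equation}
This square is a pushout. Indeed, we may model $X$ by joining each $Y_j$ to a central vertex by an edge. Collapsing each $Y_j$ to a point then leaves a tree, which is contractible.

We now take the colimit of \eqref{equ:tree} over $\cO_n$, which is again a pushout square. The lower right corner becomes $\cO_n$. The upper right corner becomes the space of unrooted bouquets with a point of $X$, which is $\cA_n$. The lower left corner becomes the space of unrooted bouquets with a distinguished member $Y$ of the collection. Regarding $Y$ as the root identifies this space with $\cV_n$. In the upper left corner a point of $Y$ is chosen as well, which gives $\cE_n$.
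\end{proof}

\begin{rem}
Expressing unrooted trees by rooted ones goes back to Otter \cite{Otter}. A linear counterpart of the proposition is used by Willwacher \cite{Willwacher}, who recovers the bar construction of a cyclic operad from trees rooted at a leg and trees with a marked vertex.
\end{rem}

Attaching a leaf at $z$ defines maps $s\colon\cE_n\to\cE_{n+1}$ and $s\colon\cA_n\to\cA_{n+1}$, and by construction
\begin{equation}\label{equ:fs}
fs\simeq sf.
\end{equation}
On $\cV_n$ there is no point at which to attach the leaf. The next two sections give two substitutes.

\section{Replication}

\subsection{Canonical points}
Let $X$ be a bouquet with non-empty root $Z$, and let $j\in J$. Let $X_j$ be the space obtained from $X$ by collapsing $Z$ and each $Y_l$ with $l\neq j$ to a separate point. The map $Y_j\to X_j$ is an equivalence, as one sees from the model used for Proposition \ref{prop:pushout}. The image of $Z$ in $X_j$ therefore defines a point
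\[
y_j\in Y_j,
\]
naturally in the bouquet and in $Z$. We call it the \emph{canonical point} of $Y_j$, and we use the same name for its image in $X$.

\begin{lemma}\label{lem:canonical}
The following identifications hold naturally.
\begin{enumerate}
\item Attach a leaf at any point of $X$. Then the old canonical points are unchanged, and the canonical point of the leaf is its attaching point.
\item Apply the map $f$ to a bouquet with root $Y$ and marked point $z\in Y$. Then the old canonical points are unchanged, and the canonical point of $Y$ is $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Collapsing the leaf gives back $X$, so the spaces $X_j$ and their points do not change. Collapsing $Z$ and all the old $Y_l$ makes $X$ contractible. This identifies the image of $Z$ with the attaching point, uniquely up to contractible choice.

(2) In forming $X_j$ the space $Y$ is collapsed both before and after applying $f$, and $z$ lies in $Y$. So $y_j$ is unchanged. The statement on $Y$ holds by definition.
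\end{proof}

\subsection{The replication maps}
For $k\geq 1$ and $m=|\bF|$ we define
\[
\rho_k\colon \cM(Z)_{\bF}\to\cM(Z)_{\bF+(k-1)mG}
\]
by attaching $k-1$ leaves at each of the $m$ canonical points. This needs no point of $Z$ and is natural in $Z$. It therefore defines maps on $\cV_n$ and $\cE_n$ as well as on $\cA_n$, and it commutes with the projection $\cE_n\to\cV_n$. Lemma \ref{lem:canonical} gives
\begin{equation}\label{equ:rho}
\rho_k\, s\simeq s^k\rho_k,
\qquad
\rho_k\,\rho_l\simeq\rho_{kl},
\qquad
\rho_k\, f\simeq s^{k-1}f\rho_k .
\end{equation}
For the first relation, the leaf attached by $s$ causes $k-1$ more leaves to be attached at $z$. For the second, each original canonical point receives $(l-1)+l(k-1)=kl-1$ leaves. For the third, the additional canonical point $z$ receives $k-1$ leaves.

\begin{prop}\label{prop:replication}
If $\bF$ has at least $2i+2$ members of the fixed type, then $\rho_k$ is an isomorphism on homology with $\Z[1/k]$-coefficients in degrees $\leq i$.
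\end{prop}
\begin{proof}
It suffices to treat degree $i$. Choose $z\in Z$ and let
\[
L=\colim_{d} H_i(\cM(Z)_{\bF+dG};\Z),
\]
with the colimit taken along $s$. By Proposition \ref{prop:stability} every term maps isomorphically to $L$. By \eqref{equ:rho} the $\rho_k$ induce endomorphisms of $L$ with $\rho_1=1$ and $\rho_k\rho_l=\rho_{kl}$. We have to show that $\rho_k$ is invertible on $L[1/k]$.

We first show that $\rho_k$ depends polynomially on $k$. Put $M=\cM(Z)_{\bF}$. For $d\geq 0$ let $\cS_d$ be the local system
\[
X\mapsto C_*\big((X^d)_{h\Sigma_d};\Z\big)
\]
on $M$. The sum of the $\cS_d$ is a commutative algebra, so the homotopy classes of sections of the $\cS_d$ form a graded ring that is commutative. Attaching a leaf at each of $d$ unordered points of $X$ gives a map
\[
\colim_{M}\cS_d\to C_*(\cM(Z)_{\bF+dG};\Z).
\]
A section $u$ of $\cS_d$ gives a map $C_*(M;\Z)\to\colim_M\cS_d$. Composing the two and taking $H_i$ we get an endomorphism $T(u)$ of $L$, which is additive in $u$.

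The point $z$ defines a section of $\cS_1$, and $T(zu)=T(u)$ because $s$ is the identity on $L$. The unordered collection of canonical points defines a section $\sigma$ of $\cS_m$, and $T(\sigma^{k-1})=\rho_k$. Put
\[
\nu=\sigma-z^m.
\]
Since $X$ is connected we have $\tau_{\leq 0}\cS_m=\Z$, and both $\sigma$ and $z^m$ map to $1$ there. Hence $\nu$ lifts to $\tau_{\geq 1}\cS_m$, and $\nu^t$ lifts to $\tau_{\geq t}\cS_{tm}$. The colimit of this last local system is $t$-connective, so $T(\nu^t)=0$ for $t>i$. Expanding $\sigma^{k-1}=(z^m+\nu)^{k-1}$ we find
\begin{equation}\label{equ:polynomial}
\rho_k=\sum_{t=0}^{i}\binom{k-1}{t}\,T(\nu^t)\qquad\text{for all $k\geq 1$.}
\end{equation}

Now let $R\subset\mathrm{End}(L)$ be the $\Z$-span of all $\rho_l$, which is a commutative ring. The equations \eqref{equ:polynomial} for $k=1,\dots,i+1$ form a unitriangular system. Hence $R$ contains $T(\nu^0),\dots,T(\nu^i)$ and is spanned by them. In particular $R[1/k]$ is a finite $\Z[1/k]$-algebra, so each of its maximal ideals $\mathfrak m$ contains a prime $p$ not dividing $k$.

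Let $q>i$ be a power of this prime, and choose $e\geq 1$ with $k^e\equiv 1 \bmod q$. Then $\binom{k^e-1}{t}$ is divisible by $p$ for $1\leq t\leq i$. By \eqref{equ:polynomial},
\[
\rho_k^{\,e}=\rho_{k^e}\equiv 1 \mod pR .
\]
So $\rho_k\notin\mathfrak m$. As $\mathfrak m$ was arbitrary, $\rho_k$ is a unit of $R[1/k]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Let $n\geq 2i+3$ and $k\geq 1$. Put $n''=n+(k-1)(\kappa_n-1)$, so that
\[
\kappa_{n''}-1=k(\kappa_n-1).
\]
By the third relation of \eqref{equ:rho} we have a commutative diagram
\[
\begin{tikzcd}[column sep=large]
\cA_n\ar{d}[swap]{\rho_k} & \cE_n\ar{l}[swap]{f}\ar{r}\ar{d}{\rho_k} & \cV_n\ar{d}{\rho_k}\\
\cA_{n''+k-1} & \cE_{n''}\ar{l}[swap]{s^{k-1}f}\ar{r} & \cV_{n''}\\
\cA_{n''}\ar{u}{s^{k-1}} & \cE_{n''}\ar{l}[swap]{f}\ar{r}\ar[equal]{u} & \cV_{n''}\ar[equal]{u}.
\end{tikzcd}
\]
All vertical maps are $\Z[1/k]$-homology isomorphisms in degrees $\leq i$. In the left column this holds by Propositions \ref{prop:replication} and \ref{prop:stability}. In the other two columns we apply Proposition \ref{prop:replication} to each fiber $\cM(Y)_{\bG_n-Y}$ and pass to the colimit over $B^\bullet$ or $B$. This is allowed because $\bG_n-Y$ has at least $n-1\geq 2i+2$ members of the fixed type.

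Taking the pushouts of the rows and using Proposition \ref{prop:pushout}, we obtain
\begin{equation}\label{equ:multiply}
H_i(\Out(\bG_n);\Z[1/k])\cong H_i(\Out(\bG_{n''});\Z[1/k]).
\end{equation}

Now suppose that $\kappa_n-1=p^va$ and $\kappa_{n'}-1=p^va'$ with $a$ and $a'$ prime to $p$. We apply \eqref{equ:multiply} to $n$ with $k=a'$, and to $n'$ with $k=a$. Both lead to the same $n''$, and localizing at $p$ gives the first claim. For the rational claim we use $k=\kappa_{n'}-1$ and $k=\kappa_n-1$ instead.
\hfill\qed

\section{Periodicity}

\subsection{Truncated stabilization maps}
We fix a commutative ring $\Lambda$ and take all chains with coefficients in $\Lambda$. Let $\cR_{\bF}$ be the local system
\[
Y\mapsto C_*(\cM(Y)_{\bF})
\]
on $B$. By section \ref{sec:stab} the sum of the $\cR_{\bF}$ is a commutative algebra. Over $B^\bullet$ the bouquet $Y\vee BG$ defines a section $x$ of $\cR_G$, and multiplication by $x$ is the map $s$. We will show that suitable powers of $x$ descend to $B$ after truncation.

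\begin{defn}
A descent of $x^d$ of order $r$ is a section $u$ of $\tau_{<r}\cR_{dG}$ over $B$, together with a homotopy from its pullback to $B^\bullet$ to the image of $x^d$.
\end{defn}

Since $\cM(Y)_G$ is connected we have $\tau_{<1}\cR_G=\Lambda$. Hence $x$ has a descent of order $1$.

\begin{lemma}\label{lem:descent}
Suppose that $x^d$ has a descent of order $r>i$. Then for $n\geq 2i+3$
\[
H_i(\Out(\bG_n);\Lambda)\cong H_i(\Out(\bG_{n+d});\Lambda).
\]
\end{lemma}
\begin{proof}
Write $\tau=\tau_{\leq i}$. Multiplication by the descent $u$ is a map of local systems on $B$, whose value at $Y$ has the form
\[
\tau C_*(\cM(Y)_{\bG_n-Y})\to\tau C_*(\cM(Y)_{\bG_{n+d}-Y}).
\]
Its pullback to $B^\bullet$ is identified with $s^d$. As $B^\bullet\to B$ is surjective on components, it is an equivalence by Proposition \ref{prop:stability}. We pass to colimits over $B$ and $B^\bullet$ and use \eqref{equ:fs}. This gives a commutative diagram
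\[
\begin{tikzcd}
\tau C_*(\cA_n)\ar{d}{s^d} & \tau C_*(\cE_n)\ar{l}\ar{r}\ar{d}{s^d} & \tau C_*(\cV_n)\ar{d}{u}\\
\tau C_*(\cA_{n+d}) & \tau C_*(\cE_{n+d})\ar{l}\ar{r} & \tau C_*(\cV_{n+d})
\end{tikzcd}
\]
in which all vertical maps are equivalences. By Proposition \ref{prop:pushout} the pushouts of the rows have the homology of $\cO_n$ and $\cO_{n+d}$ in degrees $\leq i$.
\end{proof}

\subsection{Raising the order of a descent}
Let $u$ be a descent of $x^d$ of order $r\geq 1$. We form the pullback of local systems on $B$
\[
C=\Lambda\times_{\tau_{<r}\cR_{dG}}\cR_{dG}
\]
along $u$. It comes with the following data:
\begin{itemize}
\item an augmentation $C\to\Lambda$, whose fiber $I=\tau_{\geq r}\cR_{dG}$ is $r$-connective,
\item a map $C\to\cR_{dG}$,
\item over $B^\bullet$, a splitting $\Lambda\to C$ of the augmentation that maps to $x^d$.
\end{itemize}
The next lemma is a chain level variant of Kudo's transgression theorem.

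\begin{lemma}\label{lem:frobenius}
Let $\Lambda=\F_p$. If $x^d$ has a descent of order $r$, then $x^{pd}$ has a descent of order $pr$.
\end{lemma}
\begin{proof}
Let $\pi=\Z/p$ act on $p$-th tensor powers by cyclic permutation. For any augmented local system $C\to\Lambda$ with fiber $I$, let $Q$ be the cofiber of $I^{\otimes p}\to C^{\otimes p}$. The fiber of $Q\to\Lambda$ has a finite equivariant filtration with quotients
\[
\bigoplus_{S\subset\Z/p,\ |S|=a} I^{\otimes S},\qquad 0<a<p.
\]
The group $\pi$ permutes these subsets $S$ freely, so the quotients are induced from the trivial group. Hence the norm map of this fiber is an equivalence, and the square of norm maps
\[
\begin{tikzcd}
Q_{h\pi}\ar{r}\ar{d} & Q^{h\pi}\ar{d}\\
\Lambda_{h\pi}\ar{r} & \Lambda^{h\pi}
\end{tikzcd}
\]
is a pullback.

Let $\iota\colon\Lambda\to\Lambda_{h\pi}$ be the canonical map. Its composite with the norm represents $p=0$ in $H^0(\pi;\F_p)$. We fix a nullhomotopy of this composite once and for all. Together with $\iota$ and the zero map to $Q^{h\pi}$, it defines a map
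\[
\lambda_C\colon\Lambda\to Q_{h\pi}.
\]
This map is natural in the augmented local system $C$, and for $C=\Lambda$ it is $\iota$.

Now take for $C$ the local system associated to the given descent. Then $I^{\otimes p}$ is $pr$-connective, so $(C^{\otimes p})_{h\pi}\to Q_{h\pi}$ becomes an equivalence after applying $\tau_{<pr}$. Using the commutative product we obtain the section
\[
\Lambda\xrightarrow{\lambda_C}\tau_{<pr}(Q_{h\pi})\simeq\tau_{<pr}\big((C^{\otimes p})_{h\pi}\big)\to\tau_{<pr}\cR_{pdG}.
\]
Over $B^\bullet$ the splitting $\Lambda\to C$ is a map of augmented local systems. By naturality, $\lambda_C$ is there identified with $\iota$ followed by the $p$-th tensor power of the splitting. This identifies the pullback of our section with $(x^d)^p$.
\end{proof}

\begin{lemma}\label{lem:leibniz}
Suppose that $N$ annihilates $H_a(G_t;\Lambda)$ for all $a>0$ and all types $t$. If $x^d$ has a descent of order $r$, then $x^{N^rd}$ has a descent of order $r+1$.
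\end{lemma}
\begin{proof}
The obstruction to lifting a descent $u$ from order $r$ to order $r+1$ is a class
\[
o(u)\in H^{r+1}\big(B,B^\bullet;H_r(\cR_{dG})\big).
\]
It is the class of the extension $H_r(\cR_{dG})[r]\to\tau_{\leq r}C\to\Lambda$ together with its splitting over $B^\bullet$.

Let $u'$ be a descent of $x^{d'}$ of the same order, with associated local system $C'$ and fiber $I'$. Then $uu'$ is a descent of $x^{d+d'}$. Since $I\otimes I'$ is $(r+1)$-connective, $\tau_{\leq r}(C\otimes C')$ is the extension of $\Lambda$ by $(H_r(I)\oplus H_r(I'))[r]$ with class $(o(u),o(u'))$. Pushing forward along the product gives
\[
o(uu')=x^{d'}o(u)+x^{d}o(u'),
\]
where $x$ acts on homology through the generator of $H_0(\cR_G)=\Lambda$. Hence $o(u^e)=e\,x^{(e-1)d}o(u)$ for all $e\geq 1$.

It remains to see that $N^r$ annihilates $H^{r+1}(B,B^\bullet;U)$ for every local system $U$ of $\Lambda$-modules. Let $D$ be the local system whose value at $Y$ is the cofiber of $C_*(Y)\to\Lambda$. The relative cohomology group is the group of homotopy classes of maps $D\to U[r+1]$. Such maps factor uniquely through $\tau_{\leq r+1}D$. The homology of this truncation consists of the $r$ local systems $H_a(Y;\Lambda)$ with $1\leq a\leq r$, placed in degrees $a+1$. Each of them is annihilated by $N$, and the claim follows from the long exact sequences of the Postnikov filtration.
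\end{proof}

\subsection{Proof of Theorem \ref{thm:periodic}}
We start from the descent of $x$ of order $1$. For $\Lambda=\F_p$, repeated use of Lemma \ref{lem:frobenius} gives a descent of $x^q$ of order $q>i$. Under the hypothesis of (2), Lemma \ref{lem:leibniz} for $r=1,\dots,i$ gives a descent of $x^d$ of order $i+1$, with $d=N^{1+2+\dots+i}$. In both cases Lemma \ref{lem:descent} completes the proof.
\hfill\qed

\subsection{Proof of Corollary \ref{cor:gcd}}
Let $n,n'\geq 2i+3$ with $\gcd(\kappa_n-1,q)=\gcd(\kappa_{n'}-1,q)$. If this number is $q$, then $n\equiv n'\bmod q$ and Theorem \ref{thm:periodic} applies. Otherwise $v_p(\kappa_n-1)=v_p(\kappa_{n'}-1)$. We then use Theorem \ref{thm:local} in degrees $i$ and $i-1$, and the universal coefficient theorem.
\hfill\qed

\section{Applications: Abelianizations and closed $3$-manifolds}

\subsection{Failure of stability in degree one}\label{sec:H1}
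For $j\neq l$ and $g\in G_l$, the \emph{partial conjugation} $\gamma_{lj}(g)$ conjugates $G_j$ by $g$ and fixes the other factors. We use the classical fact, going back to Fouxe-Rabinovitch, that $\Aut(\bF)$ is generated by the partial conjugations, the groups $A_j$ and the type preserving permutations, see \cite[section 2]{CDG}.

Suppose now that $\bH$ is empty, and let $(G,A)$ be the only type. Let $G^{\ab}_A$ be the group of $A$-coinvariants of the abelianization of $G$. For $g\in G$ let $\mathrm{inn}(g)\in A$ be conjugation by $g$.

\begin{prop}\label{prop:H1}
For $n\geq 2$ we have
\[
H_1(\Out(\bG_n);\Z)\cong\Z/2\ \oplus\
\frac{A^{\ab}\oplus G^{\ab}_A}{\{(\mathrm{inn}(g),(n-1)g)\mid g\in G\}} .
\]
\end{prop}
\begin{proof}
Let $\epsilon_l\colon G^{*n}\to G^{\ab}_A$ be induced by the projection to the $l$-th factor. For $\phi$ as in \eqref{equ:symmetric} we put
\[
\chi(\phi)=\sum_j\sum_{l\neq\sigma(j)}\epsilon_l(c_j).
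\]
This is well-defined, since $c_j$ is unique up to right multiplication by $G_{\sigma(j)}$. If $\phi'$ has data $c'_j$ and $\sigma'$, then $\phi\phi'$ has the conjugating elements $\phi(c'_j)c_{\sigma'(j)}$. Together with $\epsilon_{\sigma(l)}\circ\phi=\epsilon_l$ this shows that $\chi$ is a homomorphism. It vanishes on $A\wr\Sigma_n$ and sends $\gamma_{lj}(g)$ to $g$.

The action on the direct product $G^n$ is a retraction $\Aut(\bG_n)\to A\wr\Sigma_n$ that kills the partial conjugations. Combining it with $\chi$ gives a surjection
\[
H_1(\Aut(\bG_n);\Z)\to\Z/2\oplus A^{\ab}\oplus G^{\ab}_A .
\]
Conjugation by $A\wr\Sigma_n$ shows that the class of $\gamma_{lj}(g)$ in the source depends only on the class of $g$ in $G^{\ab}_A$, and it is additive in $g$. By the generation statement above, the surjection is therefore an isomorphism.

Finally, the inner automorphism of $G^{*n}$ given by an element $g$ of one factor maps to $(0,\mathrm{inn}(g),(n-1)g)$. These automorphisms generate the inner automorphism group.
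\end{proof}

\begin{ex}
For $G=\Z/2$ we obtain
\[
H_1(\Out(W_n);\Z)\cong\Z/2\oplus\Z/\gcd(2,n-1).
\]
For $G=\Z$ and $A=1$, the group $\Out(\bG_n)$ consists of the outer automorphisms of the free group that permute the conjugacy classes of the basis elements. Its abelianization is $\Z/2\oplus\Z/(n-1)$. So for $i=1$ the period $q=p$ in Theorem \ref{thm:periodic} is attained at every prime.
\end{ex}

\begin{ex}
Let $G=\langle a,t\mid a^7,\ tat^{-1}a^{-2}\rangle=\Z/7\rtimes\Z$ and $A=\Aut(G)$. The element $t^3$ is central, so $G$ is freely indecomposable. No automorphism inverts $t$ modulo $\langle a\rangle$, because $2\neq 2^{-1}$ in $\F_7$. Hence the automorphisms are the maps $a\mapsto a^u$, $t\mapsto a^vt$ with $u\in\F_7^\times$ and $v\in\F_7$. It follows that $A^{\ab}=\Z/6$ and $G^{\ab}_A=\Z$. By Proposition \ref{prop:H1} the group $H_1(\Out(G^{*n});\Z)$ has order $12(n-1)$, as stated in the introduction.
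\end{ex}

\subsection{Proof of Corollary \ref{cor:3mfd}}
We take as types the oriented diffeomorphism classes of prime summands $P_t$ of $M\# P$. All of them are irreducible, and by the Poincar\'e conjecture the groups $G_t=\pi_1(P_t)$ are non-trivial. Let $A_t$ be the group of automorphisms of $G_t$ induced by based orientation preserving diffeomorphisms of $P_t$. Pushing the base point along loops shows that $A_t$ contains $\Inn(G_t)$. Let $\bG_n$ be the family of prime summands of $M_n$, so that $\pi_1(M_n)=\Gamma(\bG_n)$.

We use two known facts on closed oriented connected sums of irreducible $3$-manifolds.
\begin{itemize}
\item The group $\Mod(M_n)$ is generated by diffeomorphisms supported in one summand, interchanges of diffeomorphic summands, and slides of a summand along a loop in its complement \cite{McC1}.
\item The kernel of $\Mod(M_n)\to\Out(\pi_1(M_n))$ is generated by twists along $2$-spheres, and it is an elementary abelian $2$-group. This is \cite{McC2} combined with geometrization, see \cite[section 2]{HW}.
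\end{itemize}
The three kinds of generators induce the elements of the $A_j$, the type preserving transpositions, and the conjugations of one factor by an element of the free product of the others. So the image of $\Mod(M_n)$ is $\Out(\bG_n)$. The kernel is $\Z[1/2]$-acyclic, and hence
\[
H_*(\Mod(M_n);\Z[1/2])\cong H_*(\Out(\bG_n);\Z[1/2]).
\]
The three claims now follow from Theorem \ref{thm:local} and Corollary \ref{cor:gcd} for the groups $\Out(\bG_n)$.
\hfill\qed

\appendix

\section{Stability for rooted bouquets}\label{app:stability}

Proposition \ref{prop:stability} allows an arbitrary root group $K$ that is fixed pointwise, and arbitrary subgroups $A_t$. It is not stated in this form in \cite{CDG}. We deduce it from the polynomiality theorem proved there, following the method of that paper.

\subsection{Supports of homology classes}
Let $\bF$ be a family indexed by $J$. Let $\FR$ be the Fouxe-Rabinovitch group of the free product $K*\Gamma(\bF)$, where $K$ is counted as a factor if it is non-trivial. It consists of the automorphisms that send each factor to a conjugate of itself and induce the identity on the direct product of the factors. We put
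\[
\Pi=\FR\rtimes\prod_{j\in J}A_j,
\]
and let $\Pi'\subset \Pi$ be the subgroup that fixes $K$ pointwise. Then
\begin{equation}\label{equ:semidirect}
\Aut_K(\bF)=\Pi'\rtimes\Sigma(J),
\end{equation}
where $\Sigma(J)$ is the group of type preserving permutations of $J$.

For $j\in J$ let $d_j$ be the endomorphism of $\Pi$ that passes to the quotient of $K*\Gamma(\bF)$ by the normal closure of $G_j$, and then extends by the identity on $G_j$. The $d_j$ are commuting idempotents, and they preserve $\FR$ and $\Pi'$. An abelian group $U$ on which they act splits as $\bigoplus_{S\subset J}U_S$, where $d_j$ acts on $U_S$ by $0$ for $j\in S$ and by $1$ for $j\notin S$.

Collinet, Djament and Griffin \cite[section 2]{CDG} prove that $H_b(\FR)$, for $b\geq 1$, is a polynomial functor of degree at most $2b$ of the family of factors. In our notation this gives, for all $b\geq 0$,
\begin{equation}\label{equ:CDG}
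H_b(\FR)_S=0\qquad\text{if $|S|>2b$.}
\end{equation}

\begin{lemma}\label{lem:support}
We have $H_b(\Pi')_S=0$ if $|S|>2b$.
\end{lemma}
\begin{proof}
We first prove the statement for $\Pi$. The $d_j$ act on the Lyndon--Hochschild--Serre spectral sequence
\[
E^2_{ab}=\bigoplus_{S\subset J}H_a\Big(\prod_jA_j;\,H_b(\FR)_S\Big)\Longrightarrow H_{a+b}(\Pi).
\]
For $j\notin S$ the group $A_j$ acts trivially on $H_b(\FR)_S$, because it commutes with $d_j(\FR)$. By the K\"unneth theorem, the $T$-component of the summand indexed by $S$ therefore vanishes unless $T\supset S$ and $|T\setminus S|\leq a$. With \eqref{equ:CDG} we get $(E^2_{ab})_T=0$ for $|T|>a+2b$, which proves the statement for $\Pi$.

It remains to show that $H_b(\Pi')\to H_b(\Pi)$ is injective. If $K=1$ then $\Pi'=\Pi$. Otherwise let $\Delta\subset \Pi$ be the normal subgroup of conjugations by elements of the kernel of $K*\Gamma(\bF)\to K$. Every $\phi\in \Pi$ agrees on $K$ with exactly one element of $\Delta$, since $K$ is self-normalizing and $\phi$ induces the identity on the quotient $K$. Thus $\Pi=\Delta\rtimes \Pi'$, and $\Pi'$ is a retract of $\Pi$.
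\end{proof}

\subsection{Proof of Proposition \ref{prop:stability}}
The group $H_b(\Pi')_S$ depends only on the subfamily $S$. Indeed, the group $\Pi'$ of this subfamily is the retract of the group $\Pi'$ of $J$ given by the idempotent $\prod_{j\notin S}d_j$. For the same reason $\Sigma(J\setminus S)$ acts trivially on $H_b(\Pi')_S$. By Shapiro's lemma and Lemma \ref{lem:support}, the spectral sequence of \eqref{equ:semidirect} has
\[
E^2_{ab}=\bigoplus_{S}H_a\big(\Sigma(S)\times\Sigma(J\setminus S);\,H_b(\Pi')_S\big),
\]
where $S$ runs over representatives of the $\Sigma(J)$-orbits of subsets with $|S|\leq 2b$.

Suppose that $\bF$ has $n\geq 2a+2b$ members of the fixed type, and pass to $\bF+G$. The set of orbits does not change. In each summand one direct factor $\Sigma_{r}$ of $\Sigma(J\setminus S)$, with $r\geq n-2b\geq 2a$, is replaced by $\Sigma_{r+1}$. By Nakaoka's theorem \cite{Nakaoka}, the map $H_c(\Sigma_r)\to H_c(\Sigma_{r+1})$ is an isomorphism for $r\geq 2c$. Hence $s$ is an isomorphism on $E^2_{ab}$.

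If $n\geq 2i+2$, this applies whenever $a+b\leq i+1$. Comparing the spectral sequences, we conclude that $s$ is a homology isomorphism in degrees $\leq i$.
\hfill\qed

\end{document}
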